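\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{The Maximum $p$-Intersection Number of a Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $p$-intersection number of a graph is the least size of a ground set whose subsets can be assigned to the vertices so that two vertices are adjacent exactly when their sets share at least $p$ elements. For $p=1$, a theorem of Erd\H{o}s, Goodman, and P\'osa says that the balanced complete bipartite graph maximizes this parameter among $n$-vertex graphs. In the 1990s the same was conjectured for every $p$, which would make the maximum $(1+o(1))n^2/(4p)$. We show that this fails for every $p\ge2$: a slightly unbalanced complete bipartite graph needs $n^2/(4p-1)$ elements. Our main result is a matching upper bound for all graphs: for every sufficiently large fixed $p$, the maximum is $(1+o(1))n^2/(4p-1)$. The proof applies a random form of Zykov symmetrization to a linear programming relaxation, and also uses hypercontractivity and the nibble method.
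\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{$p$-representation} of a graph $G$ assigns a set to each vertex so that two distinct vertices are adjacent if and only if their sets have at least $p$ common elements. The \emph{$p$-intersection number} $\theta_p(G)$ is the least possible size of the union of these sets. Recording, for each element, the vertices that use it gives an equivalent definition: $\theta_p(G)$ is the length of a shortest list of subsets of $V(G)$ in which every edge lies in at least $p$ members and every nonadjacent pair lies in at most $p-1$ members. Such representations go back to Jacobson, McMorris, and Scheinerman~\cite{JMS}.

Let $\theta_p(n)$ be the maximum of $\theta_p(G)$ over all $n$-vertex graphs, and let $T_{n,2}=K_{\floor{n/2},\ceil{n/2}}$. When $p=1$, the members of the list are cliques covering the edges, and the maximum is known.

\begin{theorem}[Erd\H{o}s, Goodman, and P\'osa~\cite{EGP}]\label{thm:EGP}
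For every $n$, we have $\theta_1(n)=\theta_1(T_{n,2})=\floor{n^2/4}$.
\end{theorem}

The conjecture that the same graph is extremal for every $p$ goes back to the work of Chung and West~\cite{CW}; see also~\cite{Fu,JKW}.

\begin{conjecture}\label{conj:CW}
For every $p\ge2$, we have $\theta_p(n)=\theta_p(T_{n,2})$.
\end{conjecture}

Earlier work concentrated on the conjectured extremal graph. Chung and West~\cite{CW} proved that $\theta_p(K_{m,m})\ge (m^2+(2p-1)m)/p$ for $p\ge2$, and related the case of equality for $p=2$ to orthogonal double covers. F\"uredi~\cite{Fu} showed that their bound is asymptotically tight; see also Eaton, Gould, and R\"odl~\cite{EGR}.

\begin{theorem}[Chung and West~\cite{CW}, F\"uredi~\cite{Fu}]\label{thm:balanced}
For every fixed $p$, we have $\theta_p(T_{n,2})=(1+o(1))n^2/(4p)$.
\end{theorem}

For general graphs, adding $p-1$ common elements to a $1$-representation gives $\theta_p(n)\le\floor{n^2/4}+p-1$. We are not aware of an earlier upper bound with a smaller leading constant.

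Our first result, together with Theorem~\ref{thm:balanced}, disproves Conjecture~\ref{conj:CW} for every $p\ge2$ and all large $n$.

\begin{theorem}\label{thm:lower}
For all $p,n\ge2$, there is an $n$-vertex complete bipartite graph $G$ with $\theta_p(G)\ge n^2/(4p-1)$.
\end{theorem}

The parts of this graph are in the ratio $(2p-1):2p$, up to rounding, and the proof is a short count. The harder question is whether a graph of another kind can do better, that is, whether the conjecture survives if the parts may have any sizes. Our main result answers this asymptotically for all but finitely many $p$.

\begin{theorem}\label{thm:main}
There is $p_0$ such that for every fixed $p\ge p_0$,
\[ \theta_p(n)=(1+o(1))\frac{n^2}{4p-1}\qquad\text{as }n\to\infty. \]
In particular, the maximum is asymptotically attained by a complete bipartite graph.
\end{theorem}

We do not compute $p_0$. For $2\le p<p_0$ we prove that $\theta_p(n)/n^2$ converges, but we do not determine its limit.

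\subsection{Proof framework}

We follow the strategy that Balogh, He, Krueger, Nguyen, and Wigal~\cite{BHKNW} introduced for clique covers and decompositions. They relax the problem to a linear program, use Zykov symmetrization~\cite{Z} to reduce to complete multipartite graphs, solve the program there, and round the solution with the nibble method. For later work on those problems, see~\cite{BW,Zh}. Their symmetrization lemma does not apply here: for $p\ge2$, a member of the list may contain two nonadjacent vertices, and in particular two clones. Most of our work goes into replacing that step.

Throughout, $p\ge 2$, $q=p-1$ and $L=4p-1$. We work with the dual program. A \emph{kernel} on a finite set $V$ is a symmetric function $w:V\times V\to\R$. For a sequence $Z=(z_1,\dots,z_r)$ in $V$, with repetitions allowed, put $w(Z)=\sum_{i<j}w(z_i,z_j)$. The kernel is \emph{admissible} if $w(Z)\le1$ for every $Z$. We extend $w$ to a bilinear form on $\R^V$, identifying each vertex with its unit vector. Taking $r$ independent samples from a probability vector $y$ gives $\binom r2w(y,y)\le1$ for all $r$. So every admissible kernel satisfies
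\begin{equation}\label{eq:copositive}
w(y,y)\le0\qquad\text{for all }y\in\R_{\ge0}^V.
\end{equation}

Given a probability vector $x$ on $V$, we write $\E_x f$ for the mean of $f$ when its arguments are drawn independently from $x$. With $w^+$ and $w^-$ the positive and negative parts of $w$, define
\[ M_p(w,x)=\E_x[pw^+-qw^-]=q\,w(x,x)+\E_xw^+=\left(p-\tfrac12\right)w(x,x)+\tfrac12\E_x|w|. \]
Let $\mu_p$ be the supremum of $M_p(w,x)$ over all $V$, all admissible $w$ and all $x$. The pairs with $w>0$ play the role of edges.

For a partition $V=A\cup B$, call an ordered pair $(u,v)$ \emph{misplaced} if $u,v$ lie in the same part and $w(u,v)>0$, or lie in different parts and $w(u,v)<0$. If $X$ is the set of misplaced pairs, then the \emph{defect} of the partition is $\E_x[|w|\one_X]$. Symmetrization shows that a competitive kernel has a partition of small defect.

\begin{theorem}\label{thm:almost}
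For every $\ep>0$, the following holds for all large $p$. If $w$ is admissible and $M_p(w,x)\ge2/L$, then $\E_x|w|\le5/p$, and some partition has defect at most $\ep/p$.
\end{theorem}

Next we solve the program in the bipartite case.

\begin{theorem}\label{thm:bipartite}
Let $p$ be large. If $w$ is admissible and some partition has defect $0$ with respect to $x$, then $M_p(w,x)\le2/L$.
\end{theorem}

The error $\ep/p$ in Theorem~\ref{thm:almost} is much larger than the difference between $2/L$ and $1/(2p)$. We therefore need to remove it.

\begin{theorem}\label{thm:exact}
Let $p$ be large and let $w$ be admissible. If $x$ maximizes $M_p(w,\cdot)$ and $M_p(w,x)\ge2/L$, then some partition has defect $0$.
\end{theorem}

Finally, the relaxation loses only lower order terms.

\begin{theorem}\label{thm:limit}
For every fixed $p\ge2$, we have $\theta_p(n)=(\mu_p/2+o(1))n^2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
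Let $p$ be large, let $w$ be admissible, and let $x$ maximize $M_p(w,\cdot)$. If $M_p(w,x)>2/L$, then Theorem~\ref{thm:exact} gives a partition of defect $0$, contrary to Theorem~\ref{thm:bipartite}. Hence $\mu_p\le2/L$. Theorem~\ref{thm:limit} now gives the upper bound, and Theorem~\ref{thm:lower} gives the lower bound.
\end{proof}

We prove Theorem~\ref{thm:almost} in Section~\ref{sec:sym}, Theorems~\ref{thm:lower} and~\ref{thm:bipartite} in Section~\ref{sec:LP}, Theorem~\ref{thm:exact} in Section~\ref{sec:exact}, and Theorem~\ref{thm:limit} in Section~\ref{sec:round}. Section~\ref{sec:small} discusses small $p$. In Sections~\ref{sec:sym}--\ref{sec:exact}, asymptotic notation refers to $p\to\infty$ unless we say otherwise.

\section{Random symmetrization: proof of Theorem~\ref{thm:almost}}\label{sec:sym}

A step of Zykov symmetrization deletes one of two nonadjacent vertices and doubles the other. We perform many steps of this kind at random, on groups of four vertices of small weight. We stop when the surviving weights reach $1$, so no sampled vertex is used twice. The procedure resembles the repeated halving used in discrepancy theory~\cite{LSV}. The gain from one group is measured by
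\[ \Gamma(z_1,z_2,z_3,z_4)=\max_{\xi\in\{-1,1\}^4}\ \sum_{i<j}\xi_i\xi_jw(z_i,z_j). \]
Choose $\xi$ uniformly subject to $\xi_1\xi_2$ and $\xi_3\xi_4$ having the signs of $w(z_1,z_2)$ and $w(z_3,z_4)$. The other four terms have mean zero, so
\begin{equation}\label{eq:matching}
\Gamma(z_1,z_2,z_3,z_4)\ge|w(z_1,z_2)|+|w(z_3,z_4)|.
\end{equation}
Averaging over the three pairings shows that $\Gamma\ge\Gamma_0:=\frac13\sum_{i<j}|w(z_i,z_j)|$. Note that $\E_x\Gamma_0=2\E_x|w|$.

\begin{lemma}\label{lem:halving}
For every $\ep>0$ there is $r_0$ such that for all integers $r\ge r_0$, all admissible $w$ and all $x$,
\[ \frac{1-\ep}{4}\,\E_x\Gamma+\frac r2\,w(x,x)\le\frac1r. \]
\end{lemma}

\begin{proof}
Fix $k$ with $2^{-k}<\ep/2$ and put $m=2^kr$. In this proof $o(1)$ refers to $r\to\infty$, uniformly in everything except $k$. Draw $z_1,\dots,z_m$ independently from $x$ and, for now, condition on the outcome. For $y\in\R^m$ let $F(y)=\sum_{i<j}y_iy_jw(z_i,z_j)$.

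Start with all $y_i=2^{-k}$, and perform rounds $h=0,\dots,k-1$. At the start of round $h$, the vector $y$ equals $2^{h-k}$ on a set $S_h$ and vanishes elsewhere. Split $S_h$ uniformly at random into $\floor{|S_h|/4}$ blocks of size four and at most three singletons. On each block, take signs $\xi_i$ attaining $\Gamma$ and multiply them by a common uniform random sign. Give each singleton a uniform random sign. All these random signs are independent. Now replace each $y_i$ by $(1+\xi_i)y_i$.

Given the splitting, $\E\xi_i=0$, and $\E\xi_i\xi_j=0$ for distinct $i,j$ not in a common block. So the expected increase of $F$ in round $h$ is $4^{h-k}$ times the sum of $\Gamma$ over the blocks. After the last round $y\in\{0,1\}^m$, and hence $F(y)\le1$.

Fix a set $I$ of four indices. Given $S_h$ and its splitting, $|S_{h+1}|$ has mean $|S_h|/2$ and variance at most $|S_h|$. By Chebyshev's inequality, with probability $1-o(1)$ we have $|S_h|=(1+o(1))2^{-h}m$ for every $h$. If $I\subseteq S_h$ and $S_h$ has this size, then with probability $1-o(1)$ no two elements of $I$ share a block, and in that case all four survive with probability $1/16$. Thus $I$ is a block in round $h$ with probability at least
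\[ (1-o(1))\,16^{-h}\cdot\frac{6}{(2^{-h}m)^3}=(1-o(1))\frac{6\cdot2^{-h}}{m^3}. \]
Sum over $I$, use $\Gamma\ge0$, and average over the sample. Round $h$ then increases the mean of $F$ by at least $(1-o(1))2^{h-k}(r/4)\E_x\Gamma$. By~\eqref{eq:copositive}, the initial mean is $\binom m24^{-k}w(x,x)\ge(r^2/2)w(x,x)$. Therefore
\[ 1\ge\frac{r^2}2w(x,x)+(1-2^{-k}-o(1))\frac r4\,\E_x\Gamma.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
As $M_p(w,x)\ge0$, we have $(p-\frac12)w(x,x)\ge-\frac12\E_x|w|\ge-\frac14\E_x\Gamma$. Lemma~\ref{lem:halving} with $r=p$ gives $(\frac18-o(1))\E_x\Gamma\le1/p$. Hence $2\E_x|w|\le\E_x\Gamma\le10/p$. Applying the lemma with $r=2p-1$, we obtain
\[ M_p(w,x)+\tfrac14\E_x[\Gamma-\Gamma_0]\le\frac1{2p-1}+o(1/p). \]
Since $M_p(w,x)\ge2/L$, this shows that $\E_x[\Gamma-\Gamma_0]=o(1/p)$.

Let $S(u,v)=1$ if $w(u,v)>0$, and $S(u,v)=-1$ otherwise. Call $(u,v,z)$ \emph{odd} if $S(u,v)S(u,z)S(v,z)=1$. Suppose that $(u,v,z)$ and $(u,v,z')$ are both odd. Give $u,v,z,z'$ the signs $1$, $S(u,v)$, $S(u,z)$, $S(u,z')$. Every term in the definition of $\Gamma$ is then nonnegative, except possibly the one for $zz'$. So on this quadruple, by~\eqref{eq:matching},
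\[ \Gamma\ge3\Gamma_0-2|w(z,z')|\ge3\Gamma_0-2\Gamma+2|w(u,v)|. \]
That is, $|w(u,v)|\le\frac32(\Gamma-\Gamma_0)$.

Let $\pi(u,v)$ be the probability that $(u,v,z)$ is odd when $z$ is drawn from $x$. We have shown that $\E_x[|w|\pi^2]=o(1/p)$. By the Cauchy--Schwarz inequality, $\E_x[|w|\pi]=o(1/p)$. So for some $z$, the pairs $(u,v)$ with $(u,v,z)$ odd contribute $o(1/p)$ to $\E_x|w|$. Partition $V$ according to the value of $S(\cdot,z)$. Every misplaced pair forms an odd triple with $z$, so the defect is $o(1/p)$.
\end{proof}

\section{The bipartite program: proofs of Theorems~\ref{thm:lower} and~\ref{thm:bipartite}}\label{sec:LP}

We use two identities, both checked by expanding:
\begin{align}
1-\frac{2st}p+\frac{s(s-1)}q+\frac{t(t-1)}p&=\frac{(s-p)(s-p+1)}{pq}+\frac{(t-s)(t-s-1)}p,\label{eq:id1}\\
2ab-a^2-\frac qp\,b^2&=\frac{(a+b)^2}L-\frac{(2pa-(2p-1)b)^2}{Lp}.\label{eq:id2}
\end{align}
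The right side of~\eqref{eq:id1} is nonnegative for all integers $s$ and $t$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take a list of sets that represents $K_{a,b}$, and let its $i$th member meet the two parts in $s_i$ and $t_i$ vertices. Then
\[ \sum_i s_it_i\ge pab,\qquad \sum_i s_i(s_i-1)\le qa(a-1),\qquad \sum_i t_i(t_i-1)\le qb(b-1). \]
Summing~\eqref{eq:id1} over the list gives
\[ \theta_p(K_{a,b})\ge2ab-a(a-1)-\frac qp\,b(b-1). \]
For $a=b$, this is the bound of Chung and West. Let $a$ instead be an integer nearest to $(2p-1)n/L$, and let $b=n-a$. Then $|2pa-(2p-1)b|\le L/2$, so~\eqref{eq:id2} gives
\[ \theta_p(K_{a,b})\ge\frac{n^2}L-\frac L{4p}+a+\frac qp\,b\ge\frac{n^2}L-1+\frac n2\ge\frac{n^2}L.\qedhere \]
\end{proof}

The next lemma supplies a primal solution for all part sizes. Here $s$ and $t$ are the numbers of vertices that a random member of the list takes from the two parts.

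\begin{lemma}\label{lem:primal}
Let $p$ be large, and let $a,b>0$ with $a+b=1$. There are a random pair $(s,t)$ of positive integers and a real number $\Delta$ with the following properties.
\begin{enumerate}[(i)]
\item $\E[s(s-1)]=Lqa^2$, $\E[t(t-1)]=Lqb^2$ and $\E[st]=Lpab+\Delta/2$.
\item Always $s=2pa+O(1)$ and $t=2pb+O(1)$.
\item $\Delta\ge0$ and $\Delta\ge p(b-a)^2-1$.
\item If $\Delta\le1/1000$, then $(s,t)$ has two values that differ by $(1,0)$ or by $(0,1)$, each of probability at least $1/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $d:=b-a\ge0$, and put
\[ \rho=\sqrt{Lq}=2p-\frac54-\frac9{64p}+O(p^{-2}). \]
For real $y$ let $v(y)=\{y\}(1-\{y\})\in[0,1/4]$, where $\{y\}$ is the fractional part. This is the variance of a random variable with mean $y$ and values in $\{\floor y,\ceil y\}$. The function $f(y)=y^2-y+v(y)$ interpolates $y(y-1)$ linearly between the integers. So there are unique $1\le\sigma\le\tau$ with $f(\sigma)=\rho^2a^2$ and $f(\tau)=\rho^2b^2$. Since $(\sigma-\frac12)^2=\rho^2a^2+\frac14-v(\sigma)$, and similarly for $\tau$, we have
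\begin{equation}\label{eq:means}
\sigma=\tfrac12+\rho a+e_1,\quad\tau=\tfrac12+\rho b+e_2,\qquad 0\le e_1\le\min\left\{\tfrac12,\tfrac1{8\rho a}\right\},\quad 0\le e_2\le\tfrac1{4\rho}.
\end{equation}
Let $U$ be uniform on $[0,1)$, and set $s=\floor{\sigma+U}$ and $t=\floor{\tau+U}$. Define $\Delta$ by the last equation in (i). Then (i) and (ii) hold.

Put $D=\tau-\sigma$. The variable $t-s$ has mean $D$ and takes values in $\{\floor D,\ceil D\}$. From $2st=s^2+t^2-(t-s)^2$ we obtain
\[ \Delta=\rho^2d^2+\sigma+\tau-D^2-v(D)-\frac L2(1-d^2). \]
By~\eqref{eq:means}, $\sigma+\tau\ge1+\rho$ and $0\le D\le\rho d+1/(4\rho)$. Hence
\begin{equation}\label{eq:Delta}
\Delta\ge\left(\frac14-v(D)\right)+\left(\frac L2d^2-\frac d2-\frac9{64p}-O(p^{-2})\right).
\end{equation}
This gives $\Delta\ge pd^2-1$. It also shows that the second bracket is always at least $-O(1/p)$.

To see that $\Delta\ge0$, put $y=2pd$. If $y\ge0.9$, then the second bracket is positive, because $y^2-y/2-9/32\ge y^2/20$ in this range. If $y<0.9$, then~\eqref{eq:means} gives
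\[ \sigma=p-\frac18-\frac y2+O(1/p),\qquad\tau=p-\frac18+\frac y2+O(1/p),\qquad D=y+O(1/p). \]
When also $|y-1/2|\ge0.1$, the first bracket is at least $0.01-o(1)$, and again $\Delta>0$. In the remaining case $0.4<y<0.6$, we have $s\in\{p-1,p\}$ and $t-s\in\{0,1\}$, so both sides of~\eqref{eq:id1} vanish. Taking expectations there and using~\eqref{eq:id2}, we get
\[ \frac\Delta p=1-L\left(2ab-a^2-\frac qp\,b^2\right)\ge0. \]
This proves (iii).

If $\Delta\le1/1000$, then~\eqref{eq:Delta} gives $v(D)\ge0.24$. So each of the two values of $t-s$ has probability at least $0.4$. As $U$ increases, each of $s$ and $t$ rises by one at most once, and they do not rise at the same moment. Hence $(s,t)$ passes through two or three values, and consecutive values differ by $(1,0)$ or $(0,1)$. If there are two, then both have probability at least $0.4$. If there are three, then the first and last have the same $t-s$, so the middle one has probability at least $0.4$ and one of the others has probability at least $0.2$. This proves (iv).
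\end{proof}

The following notation is used again in Section~\ref{sec:exact}. Let $w$ be admissible, let $M=M_p(w,x)$, and let $V=A\cup B$ be a partition of defect $\eta<M$. Then $M-\eta$ is the sum of $q\,w(x,x)$ and the contribution to $\E_xw$ of the pairs in different parts. By~\eqref{eq:copositive}, this contribution is positive, so $a=x(A)$ and $b=x(B)$ are positive. Let $P_A$ and $P_B$ be $x$ conditioned on $A$ and on $B$, and put
\[ \alpha=w(P_A,P_B),\qquad\beta=-w(P_A,P_A),\qquad\gamma=-w(P_B,P_B). \]
Then $\alpha>0$ and
\begin{equation}\label{eq:Mbip}
M-\eta=q\,w(x,x)+2ab\alpha=2pab\alpha-qa^2\beta-qb^2\gamma.
\end{equation}
An \emph{$(s,t)$-sample} is a sequence $Z$ of $s$ draws from $P_A$ followed by $t$ draws from $P_B$, all independent. By admissibility,
\[ \Phi(s,t):=\E[1-w(Z)]=1-\alpha st+\beta\binom s2+\gamma\binom t2\ge0. \]
For the random pair of Lemma~\ref{lem:primal}, part (i) and~\eqref{eq:Mbip} give
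\begin{equation}\label{eq:key}
\E\,\Phi(s,t)+\frac{\alpha\Delta}2=1-\frac L2(M-\eta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
We may assume that $M>0$. The left side of~\eqref{eq:key} is nonnegative and $\eta=0$, so $M\le2/L$.
\end{proof}

\section{Removing the defect: proof of Theorem~\ref{thm:exact}}\label{sec:exact}

Suppose that the theorem fails for arbitrarily large $p$, and take a sequence of counterexamples. All estimates below are along this sequence and are uniform over the vertices. Delete the vertices with $x_u=0$, and choose a partition $V=A\cup B$ of minimum defect $\eta$. By Theorem~\ref{thm:almost}, $0<\eta=o(1/p)$. We use the notation of Section~\ref{sec:LP}, and let $X$ be the set of misplaced pairs. Since $M\ge2/L$, equation~\eqref{eq:key} gives
\begin{equation}\label{eq:slack}
\E\,\Phi(s,t)\le2p\eta\qquad\text{and}\qquad\alpha\Delta\le4p\eta.
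\end{equation}
Fix a value $(s_0,t_0)$ of the random pair with $\Phi(s_0,t_0)\le2p\eta$.

Here is the idea. For an $(s_0,t_0)$-sample $Z$, the variable $1-w(Z)$ is nonnegative and has small mean, so it cannot fluctuate much. Misplaced pairs force it to fluctuate, unless their ends send unusually little weight to the opposite part. We bound the total mass of such vertices twice. The first bound gives $\eta=o(p^{-2})$, and the second gives a contradiction.

\subsection{Averages over the parts}

\begin{lemma}\label{lem:averages}
We have $a,b=1/2+o(1)$ and $\alpha=\Theta(1/p)$. Moreover $\beta,\gamma=(1+o(1))\alpha$, $M=O(\alpha)$ and $w(x,x)=o(\alpha)$.
\end{lemma}

\begin{proof}
Recall that $0<M=q\,w(x,x)+\E_xw^+$. By~\eqref{eq:copositive} and Theorem~\ref{thm:almost}, $M\le5/p$ and $w(x,x)=O(p^{-2})$. By~\eqref{eq:Mbip}, $\alpha\ge2(M-\eta)\ge(1-o(1))/p$. Now~\eqref{eq:slack} gives $\Delta=o(p)$, so $b-a=o(1)$ by Lemma~\ref{lem:primal}(iii). Since $2ab\alpha\le\E_x|w|$, we have $\alpha=O(1/p)$.

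Applying~\eqref{eq:copositive} to nonnegative combinations of $P_A$ and $P_B$ shows that $\beta,\gamma\ge0$ and $\alpha\le\sqrt{\beta\gamma}$. So both terms on the right of
\[ -w(x,x)=\left(a\sqrt\beta-b\sqrt\gamma\right)^2+2ab\left(\sqrt{\beta\gamma}-\alpha\right) \]
are nonnegative, and hence are $o(\alpha)$. This gives $\beta,\gamma=(1+o(1))\alpha$.
\end{proof}

In particular, $s,t=(1+o(1))p$ always. For $u\in A$ put
\[ c(u)=w(u,P_B),\qquad c'(u)=-w(u,P_A),\qquad\eta(u)=\sum_{v:(u,v)\in X}x_v|w(u,v)|. \]
For $u\in B$, exchange the roles of the parts, here and in the two displays below. Note that $\sum_ux_u\eta(u)=\eta$.

As in the argument of Motzkin and Straus~\cite{MS}, moving mass between two vertices cannot increase $M_p(w,x)$. So $\sum_vx_v(pw^+-qw^-)(u,v)=M$ for every $u$. For $u\in A$, this reads
\begin{equation}\label{eq:regular}
pb\,c(u)-qa\,c'(u)=M-\eta(u).
\end{equation}
By~\eqref{eq:Mbip}, our partition maximizes the weight between the parts. Moving $u\in A$ to $B$ cannot increase this weight, so
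\begin{equation}\label{eq:maxcut}
b\,c(u)+a\,c'(u)\ge-x_uw(u,u)\ge0.
\end{equation}
Together these give $(p+q)b\,c(u)\ge-\eta(u)$ and $(p+q)a\,c'(u)\ge-M$. Hence every vertex satisfies
\begin{equation}\label{eq:clower}
c(u)\ge-2\eta(u)/p\qquad\text{and}\qquad c'(u)\ge-o(\alpha).
\end{equation}
Call $u$ \emph{tame} if $\eta(u)\le\alpha$ and $c(u)\le\alpha$. By~\eqref{eq:regular} and~\eqref{eq:clower}, a tame vertex satisfies
\begin{equation}\label{eq:tame}
-o(\alpha)\le c(u)\le\alpha,\qquad c'(u)=c(u)+o(\alpha),\qquad w(u,x)=o(\alpha).
\end{equation}

Write $P_u$ for $P_A$ if $u\in A$, and for $P_B$ if $u\in B$. Define the centered kernel
\[ R(u,v)=w(u,v)-w(u,P_v)-w(P_u,v)+w(P_u,P_v). \]
For a misplaced pair in different parts, $-R(u,v)=|w(u,v)|+c(u)+c(v)-\alpha$. For a misplaced pair inside $A$, we have $R(u,v)=|w(u,v)|+c'(u)+c'(v)-\beta$, and the same holds inside $B$ with $\gamma$ in place of $\beta$.

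Let $\hat c(u)$ be the point of $[0,\alpha]$ nearest to $c(u)$. By~\eqref{eq:clower}, $c(u)\ge\hat c(u)-2\eta(u)/p$. Also $c'(u)\ge\hat c(u)-o(\alpha)$: this follows from~\eqref{eq:regular} if $c(u)\ge0$, and from~\eqref{eq:clower} otherwise. Thus every $(u,v)\in X$ satisfies
\begin{equation}\label{eq:Rlower}
|R(u,v)|\ge|w(u,v)|+\hat c(u)+\hat c(v)-(1+o(1))\alpha-\frac{2(\eta(u)+\eta(v))}p.
\end{equation}

\subsection{Fluctuations of a sample}

We use Bonami's inequality~\cite{Bo}; see also~\cite[Chapter 9]{OD}. It states that a polynomial $F$ of degree at most $2$ in independent uniform signs satisfies $\norm F_4\le3\norm F_2$. By H\"older's inequality $\norm F_2\le\norm F_1^{1/3}\norm F_4^{2/3}$, and therefore $\norm F_2\le9\norm F_1$.

\begin{lemma}\label{lem:fluctuation}
For every symmetric set $Y\subseteq V\times V$,
\[ \E_x[|R|\one_Y]=O\left(\eta\sqrt{1/p+\E_x\one_Y}\right). \]
\end{lemma}

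\begin{proof}
Let $Z=(z_i)$ and $Z'=(z_i')$ be independent $(s_0,t_0)$-samples. For a vector $\xi$ of signs, let $Z^\xi$ have $i$th entry $z_i$ if $\xi_i=1$, and $z'_i$ otherwise. Then $F(\xi)=1-w(Z^\xi)$ is a nonnegative polynomial of degree at most $2$. Its coefficient of $\xi_i\xi_j$ is $-J_{ij}/4$, where
\[ J_{ij}=w(z_i,z_j)-w(z_i,z_j')-w(z_i',z_j)+w(z_i',z_j'). \]
Hence $(\sum_{i<j}J_{ij}^2)^{1/2}\le4\norm F_2\le36\,\E_\xi F$. Each $Z^\xi$ is an $(s_0,t_0)$-sample, and $\E[J_{ij}\mid Z]=R(z_i,z_j)$. So Jensen's inequality gives
\begin{equation}\label{eq:l2}
\E\Big[\Big(\sum_{i<j}R(z_i,z_j)^2\Big)^{1/2}\Big]\le36\,\Phi(s_0,t_0)\le72p\eta.
\end{equation}

For every nonnegative kernel $f$, we have $\sum_{i<j}\E f(z_i,z_j)=(2+o(1))p^2\,\E_xf$. Let $N$ be one more than the number of pairs $i<j$ with $(z_i,z_j)\in Y$. At most $2(s_0+t_0)$ pairs of indices meet a given pair $\{i,j\}$, so
\[ \E[N\mid z_i,z_j]\le N_0:=5p+3p^2\,\E_x\one_Y. \]
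By convexity, $\E[N^{-1/2}\mid z_i,z_j]\ge N_0^{-1/2}$. By the Cauchy--Schwarz inequality, the left side of~\eqref{eq:l2} is therefore at least
\[ \sum_{i<j}\E\big[N^{-1/2}\,|R(z_i,z_j)|\,\one_Y(z_i,z_j)\big]\ge(2+o(1))p^2N_0^{-1/2}\,\E_x[|R|\one_Y]. \]
Comparing with~\eqref{eq:l2} proves the lemma.
\end{proof}

For $0<\delta\le1/3$, let $H_\delta=\{u:c(u)\le(1-\delta)\alpha\}$. A bound on the mass of these sets yields a bound on the defect.

\begin{lemma}\label{lem:bootstrap}
Suppose that $0<m=o(1)$, and that $x(H_\delta)=O_\delta(m)$ for every fixed $\delta$. Then $\eta=o(m/p)$.
\end{lemma}

\begin{proof}
The vertices that lie in $H_{1/3}$ or have $\eta(u)>\alpha$ have total mass $O(m)+\eta/\alpha=o(1)$. By~\eqref{eq:Rlower}, a misplaced pair avoiding them has $|R|\ge\alpha/4$. Lemma~\ref{lem:fluctuation} with $Y=V\times V$ gives $\E_x|R|=O(\eta)=o(\alpha)$. Hence $\E_x\one_X=o(1)$. The same lemma with $Y=X$ now gives $\E_x[|R|\one_X]=o(\eta)$.

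Multiply~\eqref{eq:Rlower} by $x_ux_v$ and sum over $X$. We obtain
\[ (1-o(1))\eta\le\sum_{u,v}x_ux_v\big((1+o(1))\alpha-\hat c(u)-\hat c(v)\big)^+. \]
Fix $\delta$. The positive part on the right vanishes unless $u$ or $v$ lies in $H_{1/3}$. It is at most $2\delta\alpha$ unless both lie in $H_\delta$, and it is always at most $2\alpha$. So
\[ (1-o(1))\eta\le4\delta\alpha\,x(H_{1/3})+2\alpha\,x(H_\delta)^2=\big(O(\delta)+O_\delta(m)\big)\alpha m. \]
Since $m=o(1)$ and $\delta$ is arbitrary, $\eta=o(\alpha m)$.
\end{proof}

\subsection{Two bounds on the exceptional vertices}

\begin{lemma}\label{lem:first}
For every fixed $\delta$, we have $x(H_\delta)=O_\delta(p\eta+1/p)$. Consequently, $\eta=o(p^{-2})$.
\end{lemma}

\begin{proof}
The vertices of $H_\delta$ that are not tame have mass at most $\eta/\alpha=O(p\eta)$. By symmetry, it suffices to bound the mass of the set $H$ of tame vertices in $H_\delta\cap A$. Suppose that $H$ is nonempty, and let $P'$ be $x$ conditioned on $H$. Write $\kappa\alpha$ for the mean of $c(u)$ under $P'$, so that $-o(1)\le\kappa\le1-\delta$. By~\eqref{eq:tame} and Lemma~\ref{lem:averages},
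\[ w(P',P_A)=-\kappa\alpha+o(\alpha),\qquad w(P_A,P_A)=-\alpha+o(\alpha), \]
and each of $w(x,x)$, $w(P',x)$, $w(P_A,x)$ is $o(\alpha)$. The vector $x+(P'-\kappa P_A)/3$ is nonnegative, because $a\ge1/3$. Applying~\eqref{eq:copositive} to it gives $w(P',P')\le-\kappa^2\alpha+o(\alpha)$. So $\nu=P'-P_A$ satisfies
\[ w(\nu,\nu)\le-(1-\kappa)^2\alpha+o(\alpha)\le-\delta^2\alpha/2. \]

Let $k=\floor{s_0\,x(H)}<s_0$. Modify an $(s_0,t_0)$-sample by drawing its first $k$ entries from $P'=P_A+\nu$, and its next $s_0-k$ entries from
\[ \frac{s_0P_A-kP'}{s_0-k}=P_A-\frac k{s_0-k}\,\nu. \]
This is a probability vector by the choice of $k$. A sequence with independent entries of distributions $P_1,P_2,\dots$ has expected weight $\frac12w(\sum_iP_i,\sum_iP_i)-\frac12\sum_iw(P_i,P_i)$. Our modification preserves $\sum_iP_i$, so it raises the expected weight by
\[ -\frac12\left(k+\frac{k^2}{s_0-k}\right)w(\nu,\nu)\ge\frac{k\delta^2\alpha}4. \]
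By admissibility, this is at most $\Phi(s_0,t_0)\le2p\eta$. Thus $x(H)\le(k+1)/s_0=O_\delta(p\eta+1/p)$.

Lemma~\ref{lem:bootstrap} with $m=p\eta+1/p$ gives $\eta=o(\eta+p^{-2})$, and so $\eta=o(p^{-2})$.
\end{proof}

With the defect this small, two neighboring sample sizes are both nearly tight. Comparing them removes the term $1/p$.

\begin{lemma}\label{lem:second}
For every fixed $\delta$, we have $x(H_\delta)=O_\delta(p\eta)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:slack} and Lemma~\ref{lem:first}, $\Delta=o(1)$ and $\E\,\Phi(s,t)=o(\alpha)$. Consider the two values of $(s,t)$ given by Lemma~\ref{lem:primal}(iv). At both of them, $\Phi=o(\alpha)$.

Let $u\in A$ be tame. Replacing the first entry of an $(s,t)$-sample by $u$ shows that
\[ \Phi_u(s,t):=\Phi(s,t)-(s-1)(\beta-c'(u))-t(c(u)-\alpha)\ge0. \]
Averaging~\eqref{eq:regular} over $A$ gives $pb\alpha-qa\beta\le M$. Hence, by Lemma~\ref{lem:primal}(i) and~\eqref{eq:regular},
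\begin{align*}
\E[s\,\Phi_u(s,t)]&=\E[s\,\Phi(s,t)]+La\big(pb\alpha-qa\beta-pb\,c(u)+qa\,c'(u)\big)-\frac\Delta2(c(u)-\alpha)\\
&\le L\eta(u)+o(p\alpha).
\end{align*}
So $\Phi_u=O(\eta(u))+o(\alpha)$ at both chosen values. Between these two values, $\Phi-\Phi_u$ changes by $\beta-c'(u)$ or by $c(u)-\alpha$. In either case,~\eqref{eq:tame} yields
\[ |c(u)-\alpha|=O(\eta(u))+o(\alpha). \]
The same argument applies to tame vertices of $B$. Therefore every $u\in H_\delta$, tame or not, has $\eta(u)=\Omega(\delta\alpha)$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Lemma~\ref{lem:second}, we may apply Lemma~\ref{lem:bootstrap} with $m=p\eta$. It gives $\eta=o(\eta)$, which contradicts $\eta>0$.
\end{proof}

\section{Fractional to integer: proof of Theorem~\ref{thm:limit}}\label{sec:round}

In this section $p$ is fixed and $n\to\infty$. Given a graph $G$, let $G^*$ be the multigraph on $V(G)$ in which adjacent pairs have multiplicity $p$ and all other pairs have multiplicity $q$. A partition of the edges of $G^*$ into complete simple graphs is a $p$-representation of $G$. A \emph{fractional partition} of $G^*$ gives a weight $\lambda(S)\ge0$ to each set $S$ of at least two vertices, so that the sets containing any pair have total weight equal to its multiplicity. Write $\norm\lambda=\sum_S\lambda(S)$.

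\begin{lemma}\label{lem:duality}
If $G$ has $m$ vertices, then $G^*$ has a fractional partition with $\norm\lambda\le(\mu_pm^2+3qm)/2$.
\end{lemma}

\begin{proof}
By linear programming duality, there is a real weighting $w$ of the pairs such that every vertex set spans total weight at most $1$, and the least $\norm\lambda$ equals
\[ \sum_{\{u,v\}}(q+\one_{uv\in E(G)})\,w(u,v)\le\sum_{\{u,v\}}(pw^+-qw^-)(u,v). \]
Set $w(v,v)=-3$ for every $v$. We claim that this kernel is admissible. Let $v$ occur $n_v$ times in a nonempty sequence $Z$, and let $k=\max_vn_v$. A random set containing each $v$ independently with probability $n_v/k$ shows that $\sum_{\{u,v\}}n_un_vw(u,v)\le k^2$. Hence $w(Z)\le k^2-3\binom k2\le1$. For uniform $x$, the inequality $M_p(w,x)\le\mu_p$ now gives the stated bound.
\end{proof}

We use the following form of the Frankl--R\"odl nibble~\cite{FR}. It is the case $\delta=1/2$ of~\cite[Theorem 1.2]{EGJ}, with a single weight function.

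\begin{theorem}[Ehard, Glock, and Joos~\cite{EGJ}]\label{thm:nibble}
Let $r\ge2$, let $\ep=1/(100r^2)$, and let $\Lambda$ be large in terms of $r$. Let $\mathcal H$ be an $r$-uniform hypergraph with maximum degree at most $\Lambda$, maximum codegree at most $\Lambda^{1/2}$, and at most $\exp(\Lambda^{\ep^2})$ edges. Suppose that $g:E(\mathcal H)\to\R_{\ge0}$ has total weight $g(E(\mathcal H))\ge\Lambda^{3/2}\max g$. Then $\mathcal H$ has a matching of weight at least $(1-\Lambda^{-\ep})g(E(\mathcal H))/\Lambda$.
\end{theorem}

Since Lemma~\ref{lem:duality} holds for all graphs, we can spread out a fractional partition by averaging over small induced subgraphs, a device also used in~\cite{KS}. This makes the regularity lemma unnecessary.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
For the lower bound, fix an admissible $w$ and a probability vector $x$. Replace each $v\in V$ by an independent set of size $x_vn+O(1)$, and join two classes completely when their weight is positive. Give each pair of vertices the weight of its pair of classes. By~\eqref{eq:copositive}, the nonadjacent pairs all have nonpositive weight. Each member of a representing list spans weight at most $1$. Summing over the list shows that its length is at least $M_p(w,x)n^2/2-O(n)$.

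For the upper bound, let $G$ have $n$ vertices and fix $m\ge3$. Apply Lemma~\ref{lem:duality} to every induced subgraph on $m$ vertices, add the resulting weightings, and divide by $\binom{n-2}{m-2}$. This gives a fractional partition $\lambda$ of $G^*$ into sets of size at most $m$, with
\[ \norm\lambda\le\frac{\mu_pm+3q}{m-1}\binom n2. \]
The sets containing any given three vertices have total weight at most $p\binom{n-3}{m-3}/\binom{n-2}{m-2}=O(1/n)$.

Put $g(S)=\binom{|S|}2-1$ and $W=\sum_S\lambda(S)g(S)=e(G^*)-\norm\lambda$. It suffices to find edge-disjoint cliques in $G^*$ of total $g$-weight at least $W-o(n^2)$. Indeed, adding the remaining edges one at a time then partitions $G^*$ into at most $\norm\lambda+o(n^2)$ cliques. We may assume that $W\ge n$.

Form a hypergraph whose vertices are the edges of $G^*$. For each $S$ with $3\le|S|\le m$, every choice of one edge of $G^*$ for each pair in $S$ is a hyperedge, with $g$-weight $g(S)$. Divide $\lambda(S)$ equally among these hyperedges. Keep each hyperedge independently with probability $\sqrt n$ times its share. Expected degrees are then at most $\sqrt n$. Two edges of $G^*$ in a common hyperedge span at least three vertices, so expected codegrees are $O(n^{-1/2})$.

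By the inequalities of Chernoff and Chebyshev, some outcome has maximum degree at most $\Lambda=\sqrt n+n^{1/3}$, maximum codegree at most $\Lambda^{1/2}$, and total $g$-weight $(1+o(1))\sqrt n\,W$. Add new vertices of degree one to make it $\binom m2$-uniform. Theorem~\ref{thm:nibble} gives a matching of weight at least $(1-o(1))W$, as required. Thus $\theta_p(G)\le\norm\lambda+o(n^2)$, uniformly in $G$. Letting $m\to\infty$ finishes the proof.
\end{proof}

\section{Small values of $p$}\label{sec:small}

Theorems~\ref{thm:lower} and~\ref{thm:limit} hold for every $p\ge2$, but our proof that $\mu_p\le2/L$ needs $p$ to be large. We expect that this restriction can be dropped.

\begin{conjecture}
For every fixed $p\ge2$, we have $\theta_p(n)=(1+o(1))n^2/(4p-1)$.
\end{conjecture}

For $p=2$, Theorems~\ref{thm:EGP} and~\ref{thm:lower} place the limit of $\theta_2(n)/n^2$ between $1/7$ and $1/4$.

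In this case,~\eqref{eq:id1} is the inequality $st-2\binom s2-\binom t2\le1$, which underlies a lower bound of Erd\H{o}s, Faudree, and Ordman~\cite{EFO} for clique partitions. They asked how large the ratio of the clique partition number to the clique cover number can be, and gave an example with ratio about $n^2/64$. Our part sizes improve this constant. Let $14$ divide $n$, and join two disjoint copies of $K_{3n/14}$ completely to two disjoint copies of $K_{2n/7}$. Four cliques cover the edges. By the inequality above, every clique partition has at least $(24-9-8)n^2/98=n^2/14$ members. So the ratio is at least $n^2/56$.

\end{document}
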